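\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of Young's inequality on the hypercube]{A short proof of
the optimal Young inequality and its reverse on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp diagonal Young convolution inequality for
functions supported in $\{0,1\}^d$, and of its reverse. After the usual
induction on the dimension, both results follow from Minkowski's inequality and
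two applications of one elementary estimate for $(a+b)^q$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\ge1$. This note concerns the best exponents in Young's
convolution inequality on $\Z^d$ when both functions are supported in
$\{0,1\}^d$. These exponents were found in \cite{BIMP,CKS}, and our purpose is to
give a simpler proof. We write $\|f\|_p:=(\sum_n|f(n)|^p)^{1/p}$ for $p>0$, and
\[
  p_r:=\frac{2r}{\log_2(2+2^r)}\qquad\text{for } r>0.
\]

\subsection{Young's inequality on the hypercube}
For $r\ge1$ and arbitrary functions on $\Z^d$, Young's inequality gives
$\|f*g\|_r\le\|f\|_p\|g\|_p$ with $p=\frac{2r}{r+1}$. Beltran, Ivanisvili, Madrid
and Patil \cite{BIMP}, and independently Crmari\'c, Kova\v{c} and Shiraki
\cite{CKS}, determined how much $p$ can be increased on the hypercube.

\begin{theorem}\label{thm:young}
Let $r\ge1$. If $f,g:\Z^d\to\C$ are supported in $\{0,1\}^d$, then
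\begin{equation}\label{eq:young}
  \|f*g\|_r\le\|f\|_{p_r}\|g\|_{p_r}.
\end{equation}
No exponent larger than $p_r$ has this property.
\end{theorem}

\subsection{Application to higher additive energies}
For $A,B\subseteq\{0,1\}^d$ and an integer $k\ge2$, let $\widetilde E_k(A,B)$
count the $k$-tuples of pairs $(a_i,b_i)\in A\times B$ whose differences
$a_i-b_i$ all agree. Thus $\widetilde E_k(A,B)=\|\one_A*\one_{-B}\|_k^k$. Since a
translate of $-B$ lies in $\{0,1\}^d$, Theorem~\ref{thm:young} gives the
following bound from \cite{BIMP}.

\begin{corollary}
If $A,B\subseteq\{0,1\}^d$ and $k\ge2$, then
$\widetilde E_k(A,B)\le(|A||B|)^{\frac12\log_2(2+2^k)}$.
\end{corollary}

The case $A=B$ is due to Kane and Tao \cite{KT} for $k=2$, and to de Dios Pont,
Greenfeld, Ivanisvili and Madrid \cite{DGIM} for all $k$.

\subsection{The reverse inequality}
For $r<1$ and non-negative functions, Young's inequality changes direction
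\cite{Leindler}. The sharp diagonal form on the hypercube was obtained in
\cite{BIMP}, and our argument proves it as well.

\begin{theorem}\label{thm:reverse}
Let $0<r<1$. If $f,g:\Z^d\to[0,\infty)$ are supported in $\{0,1\}^d$,
then\footnote{The statement in \cite{BIMP} is written for real-valued functions,
but the proof there is for non-negative ones. A sign condition is necessary:
\eqref{eq:reverse} fails for $d=1$, $f=\one_{\{0\}}+\one_{\{1\}}$ and
$g=\one_{\{0\}}-\one_{\{1\}}$.}
\begin{equation}\label{eq:reverse}
  \|f*g\|_r\ge\|f\|_{p_r}\|g\|_{p_r}.
\end{equation}
No exponent smaller than $p_r$ has this property.
\end{theorem}

\subsection{Application to sumsets}
As $r\to0$ we have $\|\one_A*\one_B\|_r^r\to|A+B|$ and
$r/p_r\to\frac12\log_23$. Hence, as observed in \cite{BIMP},
Theorem~\ref{thm:reverse} contains the bound of Woodall \cite{Woodall} and of
Hajela and Seymour \cite{HS}.

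\begin{corollary}
If $A,B\subseteq\{0,1\}^d$, then $|A+B|\ge(|A||B|)^{\frac12\log_23}$.
\end{corollary}

See \cite{GR} for the recent extension of this bound to larger cubes.

\subsubsection*{Remark on earlier proofs}
Both \cite{BIMP} and \cite{CKS} reduce the problem to the case $d=1$, as we do.
The difficulty lies in that case, which is the numerical inequality
\eqref{eq:num} below. In \cite{CKS} its verification is partly
computer-assisted. In \cite{BIMP} it is first proved for $f=g$ by counting zeros
of derivatives. The general case is then reduced to this one by a monotonicity
statement \cite[Proposition~3.2]{BIMP}, whose proof takes most of the work: it
passes through a quadratic equation and the sign analysis of a chain of
auxiliary functions. A special case of \eqref{eq:num} ($x=y$, with $r$ an
integer) had been deduced in \cite{DGIM} from an inequality of Carlen, Frank,
Ivanisvili and Lieb \cite{CFIL}.

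We keep from \cite{BIMP} the idea of replacing two of the variables by their
geometric mean. The new point is to do so after raising both sides to the power
$p_r$. One side then becomes a plain sum and the other an $\ell^{r/p_r}$-norm, so
the cost of the replacement can be pulled out by Minkowski's inequality. This
cost and the remaining case $f=g$ turn out to be governed by the same estimate,
Lemma~\ref{lem:binomial}, at two different exponents. That lemma is the only
place where we use calculus. The only result we use without proof is Minkowski's
inequality \cite[\S2.11]{HLP}: for non-negative vectors $\xi$ and $\eta$,
\begin{equation}\label{eq:mink}
  \|\xi+\eta\|_s\le\|\xi\|_s+\|\eta\|_s\quad\text{if } s\ge1,
  \qquad
  \|\xi+\eta\|_s\ge\|\xi\|_s+\|\eta\|_s\quad\text{if } 0<s\le1.
\end{equation}

\subsubsection*{Organisation of the paper}
Section~\ref{sec:reduction} contains the induction on the dimension.
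Section~\ref{sec:numerical} establishes the numerical inequality and completes
the proofs of Theorems~\ref{thm:young} and~\ref{thm:reverse}.

\section{Reduction to a numerical inequality}\label{sec:reduction}

The following tensorisation step is standard; compare
\cite[Lemma~2.1]{BIMP}.

\begin{lemma}\label{lem:induction}
Let $p,r>0$, and consider the inequality
\begin{equation}\label{eq:num}
  \big[x^r+(z+w)^r+y^r\big]^{p/r}\le x^p+y^p+z^p+w^p
  \qquad\text{for all } x,y,z,w\ge0 \text{ with } xy=zw.
\end{equation}
Let $f,g:\Z^d\to[0,\infty)$ be supported in $\{0,1\}^d$.
\begin{enumerate}[(i)]
\item If $r\ge1$ and \eqref{eq:num} holds, then
  $\|f*g\|_r\le\|f\|_p\|g\|_p$.
\item If $r<1$ and the reverse of \eqref{eq:num} holds, then
  $\|f*g\|_r\ge\|f\|_p\|g\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction, starting from $d=0$, where $f$ and $g$ are numbers and
equality holds. For $d\ge1$ and $i\in\{0,1\}$, let $f_i:=f(\cdot,i)$ and
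$g_i:=g(\cdot,i)$, which are supported in $\{0,1\}^{d-1}$. Put
\[
  x:=\|f_0\|_p\|g_0\|_p,\quad y:=\|f_1\|_p\|g_1\|_p,\quad
  z:=\|f_0\|_p\|g_1\|_p,\quad w:=\|f_1\|_p\|g_0\|_p.
\]
Then $xy=zw$ and $x^p+y^p+z^p+w^p=\|f\|_p^p\|g\|_p^p$. Splitting $f*g$ according
to the last coordinate, we get
\begin{align*}
  \|f*g\|_r^r
  &=\|f_0*g_0\|_r^r+\|f_0*g_1+f_1*g_0\|_r^r+\|f_1*g_1\|_r^r\\
  &\le x^r+(z+w)^r+y^r\le\|f\|_p^r\|g\|_p^r.
\end{align*}
The first inequality uses \eqref{eq:mink} and the induction hypothesis, and the
second is \eqref{eq:num}. In case (ii) all three ingredients are reversed, and so
is the conclusion.
\end{proof}

\section{The numerical inequality}\label{sec:numerical}

We begin with an elementary estimate, which is not new; we recall it from
Jameson's note \cite{Jameson}. For $q>\log_23$ it is also
\cite[Lemma~3.1]{BIMP} in other variables. The convexity step in the proof below
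appears, for $1\le q\le2$, in \cite[\S4]{Hosle}.

\begin{lemma}\label{lem:binomial}
Let $a,b\ge0$. If $1\le q\le2$, then
\begin{equation}\label{eq:binomial}
  (a+b)^q\le a^q+b^q+(2^q-2)(ab)^{q/2}.
\end{equation}
If $0<q\le1$ or $q\ge2$, the reverse inequality holds.
\end{lemma}

\begin{proof}
There is equality if $ab=0$. Otherwise, by homogeneity and symmetry, we may take
$a=e^\tau$ and $b=e^{-\tau}$ with $\tau\ge0$. We must then compare
$F(\tau):=(a+b)^q-a^q-b^q$ with $F(0)=2^q-2$. Writing
$u:=\frac{a}{a+b}\in[\frac12,1)$, we have
\[
  F'(\tau)=q\big[(a-b)(a+b)^{q-1}-a^q+b^q\big]=q(a+b)^q\,h(u),
\]
where $h(u):=2u-1-u^q+(1-u)^q$. The function $h$ is continuous on $[\frac12,1]$,
vanishes at both endpoints, and satisfies
\[
  h''(u)=q(q-1)\big[(1-u)^{q-2}-u^{q-2}\big]
  \qquad\text{for } \tfrac12<u<1.
\]
If $1\le q\le2$, then $h$ is convex, so $h\le0$ and $F(\tau)\le F(0)$. If
$0<q\le1$ or $q\ge2$, then $h$ is concave, so $h\ge0$ and $F(\tau)\ge F(0)$.
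\end{proof}

We now apply this lemma twice, with $q=p_r$ and with $q=2r/p_r$.

\begin{proposition}\label{prop:num}
Let $p=p_r$. Then \eqref{eq:num} holds if $r\ge1$, and its reverse holds if
$0<r<1$.
\end{proposition}

\begin{proof}
Let $s:=r/p$, so that $2^{2s}=2+2^r$. Let $x,y,z,w\ge0$ satisfy $xy=zw$, and set
\[
  t:=\sqrt{xy}=\sqrt{zw},\qquad
  \delta:=z^p+w^p-2t^p=(z^{p/2}-w^{p/2})^2\ge0.
\]

Suppose that $r\ge1$. Then $2^r<2+2^r\le4^r$ and $2+2^r\ge4$, so $1\le p<2$ and
$2s\ge2$. Lemma~\ref{lem:binomial} with $q=p$ and $(a,b)=(z,w)$ gives
\begin{equation}\label{eq:first}
  (z+w)^p\le(2t)^p+\delta.
\end{equation}
Since $2^{2s}-2=2^r$, the same lemma with $q=2s$ and $(a,b)=(x^{p/2},y^{p/2})$
gives
\begin{equation}\label{eq:second}
  x^r+(2t)^r+y^r\le(x^{p/2}+y^{p/2})^{2s}=(x^p+2t^p+y^p)^s.
\end{equation}
Therefore
\begin{align*}
  \big[x^r+(z+w)^r+y^r\big]^{p/r}
  &=\big\|\big(x^p,\,(z+w)^p,\,y^p\big)\big\|_s\\
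  &\le\big\|\big(x^p,\,(2t)^p,\,y^p\big)+(0,\delta,0)\big\|_s
     &&\text{by \eqref{eq:first}}\\
  &\le\big[x^r+(2t)^r+y^r\big]^{1/s}+\delta
     &&\text{by \eqref{eq:mink}}\\
  &\le x^p+2t^p+y^p+\delta
     &&\text{by \eqref{eq:second}}\\
  &=x^p+y^p+z^p+w^p.
\end{align*}

If $0<r<1$, then $4^r<2+2^r$ and $2<2+2^r<4$, so $0<p<1$ and $1<2s<2$.
Lemma~\ref{lem:binomial} now gives the reverse of \eqref{eq:first} and of
\eqref{eq:second}, and \eqref{eq:mink} is reversed because $s<1$. Thus all three
inequalities in the last display are reversed.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:young} and~\ref{thm:reverse}]
For non-negative functions, \eqref{eq:young} and \eqref{eq:reverse} follow from
Lemma~\ref{lem:induction} and Proposition~\ref{prop:num}. Since
$|f*g|\le|f|*|g|$, the bound \eqref{eq:young} extends to complex-valued
functions.

For sharpness, take $f=g=\one_{\{0,1\}^d}$. Then
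\[
  \|f*g\|_r=(2+2^r)^{d/r}=4^{d/p_r}
  \qquad\text{and}\qquad
  \|f\|_p\|g\|_p=4^{d/p}.
\]
Hence \eqref{eq:young} fails with any $p>p_r$ in place of $p_r$, and
\eqref{eq:reverse} fails with any $0<p<p_r$.
\end{proof}

\end{document}
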